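\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumitem}
\usepackage[a4paper,textwidth=146mm,textheight=220mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ctop}{\chi_{\mathrm{top}}}
\newcommand{\corb}{\chi_{\mathrm{orb}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\area}{area}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em,itemsep=3pt}
\title[Sharp constants in the volume bound for weak Fano surfaces]{Sharp constants in the volume bound for weak Fano surfaces}
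\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
For $\eps\le1/270$, every complex $\eps$-log canonical weak del Pezzo surface has anticanonical volume at least $\eps^2/(3+30\eps)$. For nonexceptional surfaces this holds for all $\eps$. Equality occurs for infinitely many $\eps$, and we classify the extremal surfaces. The best constant $c$ in the bound $c\eps^2$ for nonexceptional surfaces is $7/51$. We also find all limits of the ratio of the volume to the square of the minimal log discrepancy, as the latter tends to zero. They form the set $\{1/3,1/2,2/3\}\cup[3/4,\infty]$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A \emph{weak del Pezzo surface} is a complex projective klt surface $X$ whose anticanonical divisor is nef and big. It is \emph{Fano} if that divisor is ample. Put $V(X)=(-K_X)^2$, and let $e(X)\in(0,1]$ be the least log discrepancy of a prime divisor on or over $X$. Thus $X$ is $\eps$-lc precisely when $\eps\le e(X)$. A Fano surface is \emph{exceptional} if $(X,G)$ is klt whenever $0\le G\sim_\R-K_X$. A weak del Pezzo surface is called exceptional if its anticanonical model is.

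Bie \cite[Theorem~1.1]{Bie} proved that every $\eps$-lc weak del Pezzo surface satisfies
\[
 V(X)\ge\min\Bigl\{\bigl(2\cdot84^{128\cdot42^5}\bigr)^{-1},\ \frac{\eps^2}{3032064}\Bigr\},
\]
where the first term is needed only for exceptional surfaces. He showed that the exponent two is optimal and left the constants open. In this paper we find the sharp inequality and the surfaces attaining it.

Call an integer $N\ge7$ \emph{admissible} if $N\equiv1\pmod6$ and $5\nmid N$. For such $N$ set
\begin{equation}\label{eq:XN}
 X_N=\bigl\{y^2=zx^3+z^4t^5+x^2t^{(N+5)/3}\bigr\}\subset\PP(6,N,N+10,2N+15),
\end{equation}
with coordinates $t,z,x,y$ in this order.

\begin{theorem}\label{thm:main}
Let $X$ be a complex $\eps$-lc weak del Pezzo surface, where $0<\eps\le1$.
\begin{enumerate}
\item If $X$ is nonexceptional, in particular if $e(X)<3/35$, then
\begin{equation}\label{eq:main}
 V(X)\ge\frac{\eps^2}{3+30\eps}.
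\end{equation}
Equality holds if and only if $\eps=1/N$ for an admissible $N$ and the anticanonical model of $X$ is $X_N$.
\item If $X$ is nonexceptional, then $V(X)\ge\frac7{51}\eps^2$. Equality holds if and only if $\eps=1/7$ and the anticanonical model of $X$ is $X_7$.
\item If $X$ is exceptional, then $V(X)\ge1/226380$ and $V(X)\ge\eps^2/9702$.
\end{enumerate}
In particular, for $\eps\le1/270$, inequality \eqref{eq:main} and the description of equality hold for every $\eps$-lc weak del Pezzo surface.
\end{theorem}

Let $v(\eps)$ be the least volume of an $\eps$-lc weak del Pezzo surface. Consecutive admissible integers differ by at most $12$, so the theorem gives
\[
 v(1/N)=\frac1{3N(N+10)}\quad(N\ge271\text{ admissible}),\qquad v(\eps)=\frac{\eps^2}3+O(\eps^3).
\]
The constant $1/3$ is the first of three isolated limits.

\begin{theorem}\label{thm:spectrum}
The set of limits in $[0,\infty]$ of $V(X_i)/e(X_i)^2$, over sequences of weak del Pezzo surfaces with $e(X_i)\to0$, is
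\[
 \bigl\{\tfrac13,\tfrac12,\tfrac23\bigr\}\cup\bigl[\tfrac34,\infty\bigr].
\]
\end{theorem}

The threshold $3/35$ in Theorem~\ref{thm:main}(i) is optimal. The exceptional surface of degree $282$ in $\PP(141,94,35,13)$ studied in \cite{ELW} has $e=3/35$ and $V=1/21385$, so it violates \eqref{eq:main} with $\eps=3/35$.

The constants in part (iii), and hence the number $270$, are not claimed to be optimal. In particular, we do not determine the infimum of $V/e^2$ over exceptional surfaces. It is at least $1/9702$. It is at most $49/16225$, the value for Totaro's surface of volume $1/31801$ \cite{Totaro}, whose least log discrepancy occurs at a point of type $\frac1{49}(2,3)$.

\subsection{The proof of the sharp bound}
A nonexceptional Fano surface has a non-klt complement of index at most six. We extract a connected curve $S$ of lc places and run an MMP for $-(K+S)$. All curves contracted by this MMP are toric over the resulting surface $Z$. This gives an inequality for $V(X)$ in terms of intersection numbers on $Z$.

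If $K_Z+S\not\equiv0$, the inequality is linear in $\eps$. If $K_Z+S\equiv0$ and $S$ is reducible, a lattice estimate gives the asymptotic constant $3/4$. Smaller constants arise only when $K_Z+S\equiv0$ and $S$ is irreducible, and then the asymptotic constant is $S^2$. Equality in \eqref{eq:main} forces $Z$ to be a particular quotient of a Du Val del Pezzo surface of degree two by a group of order six.

\subsection{Related results and organization}
For Picard number one, Bie \cite{BiePolar} obtains $V\ge\eps^2/100$. Bie, Du and Yu \cite{BDY} prove polynomial lower bounds in every dimension. For toric surfaces, the planar inequality of \'Alvarez Paiva, Balacheff and Tzanev \cite{ABT} gives $V\ge3\eps^2$.

Passing to a model on which $-(K+S)$ is nef is a standard step in the theory of complements \cite{Shokurov,Liu}. Section~\ref{sec:cycles} sharpens the half-plane estimate and the toric comparison of \cite[Section~8]{Bie}. It uses the developing map of the affine structure attached to an anticanonical cycle \cite{GHK}. In Section~\ref{sec:exc}, the comparison with a reduced boundary adapts \cite[Proposition~6.3]{Bie}. The Euler number count there is modelled on the use of canonical covers for surfaces with numerically trivial canonical class \cite{Blache}.

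Section~\ref{sec:prelim} collects the results we quote. Sections~\ref{sec:model} and \ref{sec:cycles} prove the volume inequality and the lattice estimate. Sections~\ref{sec:sharp}, \ref{sec:large} and \ref{sec:exc} prove the bounds in the three parts of Theorem~\ref{thm:main}. Section~\ref{sec:examples} contains the examples that complete both theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and complements}
We follow \cite{KM} and write $A_{X,\Delta}(F)$ for the log discrepancy of a prime divisor $F$. Passing to the anticanonical model changes neither the volume nor any log discrepancy \cite[Lemma~2.1]{Bie}. We may therefore assume in all proofs that $X$ is Fano. We abbreviate $V(X)$ to $V$.

A surface is \emph{of Fano type} if it carries a klt pair with $-(K+\Delta)$ nef and big. Such a surface is klt and is a Mori dream space, and its images under birational contractions are of Fano type \cite[Section~2]{PS}. In particular, curves with negative definite intersection matrix on it can be contracted.

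An \emph{$n$-complement} of $X$ is a divisor $B\ge0$ with $(X,B)$ lc and $n(K_X+B)\sim0$.

\begin{proposition}\label{prop:quoted}
Let $X$ be a Fano surface.
\begin{enumerate}
\item An lc place of an lc pair $(X,B_0)$ with $K_X+B_0\sim_\R0$ is also an lc place of an $n$-complement, for some $n\in\{1,2,3,4,6\}$.
\item If $X$ is exceptional, then $e(X)\ge3/35$.
\end{enumerate}
\end{proposition}

Part (i) is \cite[Inductive Theorem~2.3]{Shokurov}, applied to the reduced boundary on a dlt modification that extracts the given place; see the proof of \cite[Lemma~3.1]{Liu}. Part (ii) is due to Liu and Shokurov \cite{LS}. A pair as in (i) with an lc place exists on every nonexceptional Fano surface: multiply a non-klt divisor $G\sim_\R-K_X$ by its lc threshold and add a general ample divisor.

\subsection{Singular points on a reduced boundary}
Let $(Z,S)$ be a projective dlt surface pair with $S$ reduced. The components of $S$ are smooth. They meet transversely at smooth points of $Z$, which we call \emph{nodes}. At a singular point $p$ of $Z$ on $S$, the pair is analytically
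\[
 (\C^2_{x,y},\{y=0\})/\tfrac1m(1,q),\qquad 0<q<m,\quad\gcd(q,m)=1;
\]
see \cite[Section~4.1]{KM}. We call $m$ the \emph{index} of $p$. The \emph{type} of a component $E$ is the list of indices of the singular points on it. We have
\begin{gather}
 -(K_Z+S)E=2-2g(E)-\#\{\text{nodes on }E\}-\sum_{p\in E}\Bigl(1-\frac1{m_p}\Bigr),\label{eq:adj}\\
 E^2\equiv\sum_{p\in E}\frac{q_p}{m_p}\pmod\Z.\label{eq:square}
\end{gather}

We describe the germ at $p$ by the positive quadrant and the lattice
\[
 \Lambda=\{(k,l)\in\Z^2:l\equiv qk\pmod m\}.
\]
The curve $S$ corresponds to $(0,m)$ and the other axis to $(m,0)$. A primitive vector $(k,l)$ with $k,l>0$ defines a toric divisor $C$ with
\[
 A_{Z,S}(C)=k/m,\qquad\ord_C(S)=l/m.
\]
On a toric model on which $C$ meets the strict transform of $S$, their intersection number is $1/k$.

Every divisor over $p$ with $A_{Z,S}<1$ is toric. Indeed, adding the other axis gives an lc toric pair with Cartier log canonical divisor, so the divisor is an lc place of that pair.

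\section{The boundary model and a volume inequality}\label{sec:model}

Fix a Fano surface $X$, an $n$-complement $B$ with $n\le6$, and an lc place $F$ of $(X,B)$.

\begin{lemma}\label{lem:model}
There are birational morphisms $f:Y\to X$ and $h:Y\to Z$, and a connected reduced curve $S=\sum S_i$ on $Y$, with the following properties. The curve $S$ contains $F$ and all $f$-exceptional curves, and $h$ contracts no $S_i$. Use the same letters for the images on $Z$, and put
\[
 a_i=A_X(S_i),\quad L=-f^*K_X,\quad L_Z=h_*L,\quad P=-(K_Z+S),\quad D=h^*L_Z-L.
\]
\begin{enumerate}
\item The pair $(Z,S)$ is dlt, all indices on $S$ are at most $n$, and $P$ is nef. If $P\equiv0$, then $nP\sim0$.
\item The divisor $L_Z=P+\sum a_iS_i$ is nef and big, and $D\ge0$.
\item Every $h$-exceptional curve $C$ satisfies $LC>0$. It is a toric divisor $(k,l)$ with $k<m$ over a singular point of $Z$ on $S$.
\item If $P\not\equiv0$, then $PS>0$.
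\end{enumerate}
\end{lemma}
\begin{proof}
Take a dlt modification of $(X,B)$ that extracts $F$. It is of Fano type, as one sees by pulling back $K_X+(1-\eta)B$ for small $\eta>0$. Let $S$ be the connected component of the reduced boundary containing $F$. Contract the exceptional curves that are not in $S$; they are disjoint from $S$. This gives $f:Y\to X$ with
\[
 K_Y+S+R=f^*(K_X+B),\qquad R\ge0.
\]
The pair is dlt near $S$, and $S$ is a connected component of its non-klt locus. Run an MMP $h:Y\to Z$ for $R\sim_\Q-(K_Y+S)$. It contracts only components of $R$, it is crepant for $K_Y+S+R$, and it ends with $P$ nef. Every contracted curve has $A_{Z,S}<1$. Put $R_Z=h_*R$.

By the connectedness theorem \cite[Theorem~5.48]{KM}, the lc centres of $(Z,S+R_Z)$ that meet $S$ are images of components and nodes of $S$. The divisor $R$ avoids these nodes, so $h$ is an isomorphism near them. Hence $(Z,S+R_Z)$ is dlt near $S$. Since $Z$ is klt, $(Z,S)$ is dlt. At a point of index $m$, the coefficient of the different of $(Z,S+R_Z)$ lies in $[1-1/m,1)\cap\frac1n\Z$. Thus $m\le n$. If $P\equiv0$, then $R_Z=0$. This proves (i).

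We have $L=-(K_Y+S)+\sum a_iS_i$, and $L$ is nef and big. So (ii) follows by pushing forward and using the negativity lemma.

An $h$-exceptional curve $C$ is not $f$-exceptional, so $LC>0$. If $h(C)\notin S$, its coefficient in $D$ would be $A_{Z,S}(C)-1<0$. The point $h(C)$ is not a node either. Over any other point of $S$ at which $Z$ is smooth, all divisors have $A_{Z,S}\ge1$. This proves (iii).

Finally, suppose that $P\not\equiv0$ and $PS=0$. The Hodge index theorem gives $P^2=PL_Z>0$. The birational contraction $Z\to Z'$ defined by $P$ contracts $S$, and $K_Z+S$ is the pullback of $K_{Z'}$. Then $Z'$ is not klt, although it is of Fano type. This contradiction proves (iv).
\end{proof}

We call $(Z,S)$ a \emph{boundary model}. Put
\[
 \kappa_i=PS_i\ge0,\qquad t_i=L_ZS_i\ge0.
\]
For an $h$-exceptional curve $C=(k,l)$ over a point $p\in S_i$ of index $m$, put
\[
 x_C=\frac{m-k}l,\qquad\beta_C=\frac1k-\frac1m\ge\frac1{m(m-1)}.
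\]
The coefficient of $C$ in $D$ is $(k+a_il-m)/m\ge0$, so $x_C\le a_i$.

The morphism $h$ is toric over $p$. Let $\phi$ be the homogeneous piecewise linear function on its fan that vanishes on both axes and takes the coefficients of $D$ as values on the other primitive generators. Since $DC=-LC<0$, the function $\phi$ is concave and bends along every interior ray of the fan. Hence
\[
 \psi(k,l)=(k+a_il)/m-\phi(k,l)
\]
is convex. Its value on a primitive interior vector is the log discrepancy over $X$ of the corresponding divisor. Moreover $\psi(m,0)=1$, $\psi(0,m)=a_i$, and $\psi(C)=1$ for every $h$-exceptional $C$. If $X$ is $\eps$-lc, then at every singular point on $S_i$ we get
\begin{equation}\label{eq:neighbour}
 \eps\le\psi(1,q)\le(1+qa_i)/m.
\end{equation}

For each $i$, choose an $h$-exceptional curve $C$ over $S_i$ with least $x_C$, and put $\xi_i=x_C$ and $\beta_i=\beta_C$. If there is no such curve, put $\xi_i=a_i$ and $\beta_i=\infty$.

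\begin{proposition}\label{prop:volume}
We have
\begin{equation}\label{eq:volume}
 V\ge P^2+\sum_i(a_i\kappa_i+\xi_it_i),\qquad\frac{a_i}{\xi_i}\le1+\frac{t_i}{\beta_i}.
\end{equation}
\end{proposition}
\begin{proof}
On $Y$ we have
\[
 L=h^*P+\sum_ia_iS_i+\sum_C\Bigl(1-\frac km\Bigr)C\ \ge\ h^*\Bigl(P+\sum_i\xi_iS_i\Bigr),
\]
because $1-k/m=x_C\ord_C(S)$. Intersecting with the nef divisor $L$ gives the first inequality.

Let $C=(k,l)$ be the chosen curve over $p\in S_i$. Let $\delta$ be the intersection number of $S_i$ with the part of $D$ over $p$. On the cone adjacent to $(0,m)$, the function $\phi$ is $\delta$ times the first coordinate. Concavity and $t_i=LS_i+DS_i$ give
\begin{equation}\label{eq:local}
 \frac{k+a_il-m}m=\phi(C)\le k\delta\le kt_i.
\end{equation}
Dividing by $1-k/m$ gives the second inequality.
\end{proof}

\section{Cycles and chains}\label{sec:cycles}

\begin{proposition}\label{prop:lattice}
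Let $s\ge2$, let $b_1,\dots,b_s$ be integers, and let $a_1,\dots,a_s\ge\eps$. Suppose that the numbers $t_i=a_{i-1}+a_{i+1}-b_ia_i$, $1\le i\le s$, are nonnegative and not all zero.
\begin{enumerate}
\item If the indices are read modulo $s$, then $\sum a_it_i\ge\frac34\eps^2$.
\item If $a_0=a_{s+1}=0$, then $\sum a_it_i\ge\eps^2$.
\end{enumerate}
\end{proposition}

Define lattice vectors by $v_0=(1,0)$, $v_1=(0,1)$ and $v_{i-1}+v_{i+1}=b_iv_i$. We use all $v_i$ with $i\in\Z$ in case (i), and $v_0,\dots,v_{s+1}$ in case (ii). Since $\det(v_i,v_{i+1})=1$, the successive cones $\langle v_i,v_{i+1}\rangle$ fill a sector $\Omega$ in the universal cover of $\R^2\setminus\{0\}$.

Let $\Psi$ be the function on $\Omega$ that is linear on each cone and satisfies $\Psi(v_i)=a_i$. Write $u_i$ for the linear form that gives it on $\langle v_i,v_{i+1}\rangle$. Evaluation on $v_i$ and $v_{i+1}$ shows that
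\begin{equation}\label{eq:bend}
 u_i-u_{i-1}=t_i\det(v_i,\cdot\,),\qquad\det(u_{i-1},u_i)=a_it_i.
\end{equation}
Thus $\Psi$ is convex on every subsector of angle at most $\pi$. Except on the two extreme rays in case (ii), it is positive, and it is at least $\eps$ at lattice points.

\begin{lemma}\label{lem:half}
Let $H\subset\Omega$ be a closed sector of angle $\pi$ that contains at most one extreme ray of $\Omega$. The sum of $a_it_i$ over the $v_i$ in the interior of $H$ is at least $\eps^2$.
\end{lemma}
\begin{proof}
Choose real linear coordinates of determinant one in which $H=\{y\ge0\}$ and the minimum $\mu>0$ of $\Psi$ on the line $y=1$ is attained at $(0,1)$. Put $\alpha=\Psi(1,0)$ and $\alpha'=\Psi(-1,0)$. Summing the first identity of \eqref{eq:bend} over the interior rays and evaluating at $(-1,0)$ gives $\sum t_iy(v_i)=\alpha+\alpha'$. Since $a_i\ge\mu y(v_i)$, the sum in the lemma is at least $\mu(\alpha+\alpha')$.

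By convexity, $\Psi\le\max\{\mu y+\alpha x,\mu y-\alpha'x\}$ on $H$. Hence the symmetric parallelogram
\[
 |\mu y+\alpha x|<\eps,\qquad|\mu y-\alpha'x|<\eps
\]
contains no nonzero lattice point: up to sign, such a point would lie in $H$, off the extreme rays, and have $\Psi<\eps$. The area of the parallelogram is $4\eps^2/(\mu(\alpha+\alpha'))$. Minkowski's theorem gives $\mu(\alpha+\alpha')\ge\eps^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
In case (ii), put $y_i=\det(v_0,v_i)$. If $\Omega$ had angle at most $\pi$, then $y_1,\dots,y_s>0$ and $y_{s+1}\ge0$. The recurrence would give $0<\sum_{i=1}^st_iy_i=-a_sy_{s+1}\le0$. So the angle exceeds $\pi$, and Lemma~\ref{lem:half} applies.

In case (i), let $M\in\mathrm{SL}_2(\Z)$ be defined by $Mv_i=v_{i+s}$. It acts on $\Omega$, preserves $\Psi$, and moves every ray forward. If some ray moves through an angle at least $\pi$, apply Lemma~\ref{lem:half} to the half-plane starting at that ray. Its interior contains at most one $v_i$ from each residue class modulo $s$, so we are done.

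Assume now that every ray moves through an angle less than $\pi$. With $T=\operatorname{tr}M$ we have
\[
 M^{-1}v+Mv=Tv,\qquad\det(M^{-1}v,Mv)=T\det(v,Mv).
\]
Take $v=v_i$ with $t_i>0$, and consider the sector from $M^{-1}v$ to $Mv$. If $T\ge2$, its angle is less than $\pi$, and $\Psi$ is convex but not linear on it. This gives $T\Psi(v)<2\Psi(v)$, which is absurd. If $T\le-2$, its angle exceeds $\pi$. It then contains an eigenvector with negative eigenvalue, contrary to our assumption.

Thus $|T|\le1$. For a suitable Euclidean metric in which $\Z^2$ has covolume one, $M$ is the rotation through $2\pi/r$ with $r\in\{3,4,6\}$. Hence $\Psi$ descends to a convex function on $\R^2$. It is the support function of a rotation-invariant polygon $Q$ with vertices $u_i$, and \eqref{eq:bend} gives $2\area(Q)=r\sum_{i=1}^sa_it_i$.

Let $\rho$ be the largest norm of a point of $Q$. Then $Q$ contains a regular $r$-gon of circumradius $\rho$, so
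\[
 \sum a_it_i\ge\rho^2\sin(2\pi/r)\ge\tfrac{\sqrt3}2\rho^2.
\]
By Hermite's bound there is a nonzero lattice vector $v$ with $|v|^2\le2/\sqrt3$. Since $\eps\le\Psi(v)\le\rho|v|$, we get $\rho^2\ge\frac{\sqrt3}2\eps^2$. This proves (i).
\end{proof}

\section{The sharp bound and its equality case}\label{sec:sharp}

\subsection{Three alternatives}
When $S$ is irreducible we write $S=E$ and omit the index $i$.

\begin{proposition}\label{prop:three}
For a boundary model of an $\eps$-lc Fano surface, one of the following holds.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $P\not\equiv0$, and $V\ge\kappa_i\eps$ for some $\kappa_i>0$. We have $\kappa_i\ge1/6$, unless $S$ is irreducible of type $(2,3,4)$ or $(2,3,5)$, where $\kappa=1/12$ or $1/30$ respectively.
\item $P\equiv0$, $S$ is reducible, and $V\ge\min\{\frac34,\frac1{1+2\eps}\}\eps^2$.
\item $P\equiv0$ and $S=E$ is elliptic, or rational of type $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. The number $d=E^2>0$ lies in $\Z$, $\Z$, $\frac13\Z$, $\frac12\Z$ or $\frac13\Z$ respectively. Moreover $\beta\ge1/30$ and
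\begin{equation}\label{eq:plt}
 \frac1{da^2}\le\frac1V\le\frac1{da\xi}\le\frac1{da^2}+\frac1{\beta a}.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
If $P\not\equiv0$, use Lemma~\ref{lem:model}(iv) and \eqref{eq:volume}. The values of $\kappa_i$ follow from \eqref{eq:adj}, since all indices are at most six.

Suppose that $P\equiv0$ and $S$ is reducible. By \eqref{eq:adj}, each component has either two nodes and no singular point, or one node and two points of index two. So $S$ is a cycle or a chain, and the $S_i^2$ are integers by \eqref{eq:square}. Proposition~\ref{prop:lattice} applies to $\sigma=\sum a_it_i=L_Z^2>0$. For a cycle, $h$ is an isomorphism and $V=\sigma\ge\frac34\eps^2$. For a chain we have $\sigma\ge\eps^2$, $\beta_i\ge1/2$ and $t_i\le\sigma/\eps$. Hence
\[
 V\ge\sum_i\frac{a_it_i}{1+2t_i}\ge\frac\sigma{1+2\sigma/\eps}\ge\frac{\eps^2}{1+2\eps}.
\]

In the remaining case, \eqref{eq:adj} gives the list of types and \eqref{eq:square} gives the values of $d$. Here $L_Z\equiv aE$ and $t=da$. Thus \eqref{eq:plt} follows from $V\le L_Z^2$ and \eqref{eq:volume}.
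\end{proof}

For type $(2,3,6)$, let $q'\in\{1,2\}$ and $q\in\{1,5\}$ be the parameters of the points of indices three and six. Then \eqref{eq:square} reads
\begin{equation}\label{eq:236}
 6d\equiv3+2q'+q\pmod6.
\end{equation}
In particular, $d=1/3$ forces $q=1$.

\subsection{The extremal surfaces}
\begin{lemma}\label{lem:unique}
Up to isomorphism there is at most one projective plt pair $(Z,E)$ with $6(K_Z+E)\sim0$ and $E$ an ample prime divisor of type $(2,3,6)$ and square $1/3$.
\end{lemma}
\begin{proof}
The order of $K_Z+E$ is exactly six, because of the point of index six. Let $(\widetilde Z,\widetilde E)$ be the associated cyclic cover. It is \'etale in codimension one, so no nontrivial element of $\mu_6$ fixes a curve pointwise. The pair is plt and $K_{\widetilde Z}+\widetilde E\sim0$. Hence $\widetilde Z$ is a Du Val del Pezzo surface of degree two, and $\widetilde E$ is an elliptic curve in its smooth locus.

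A generator $g$ acts on $\widetilde E$ with order six and fixes a point $o$. The only invariant divisor class of degree two is $2o$. Choose eigenvectors $x,z,w,y$ of degrees $1,1,1,2$ generating the anticanonical ring, with $\widetilde E=\{w=0\}$. We can arrange that the equation of $\widetilde Z$ is $y^2=zx^3+z^4$ modulo $w$, and that
\[
 g(x,z,w,y)=(\omega x,z,\gamma w,-y),\qquad\omega=e^{2\pi i/3},\quad\gamma^6=1.
\]
The equation is then invariant.

If $\gamma^3=1$, then $g^3$ fixes the curve $y=0$. If $\gamma=-1$, then $g^2$ fixes the curve $x=0$. If $\gamma=-\omega$, the invariant monomials of degree four are $y^2,z^4,zx^3,zxw^2$. Then $\widetilde Z$ contains the line $y=z=0$, which is fixed by $g^2$. Therefore $\gamma=-\omega^2$, and the invariant monomials are $y^2,yxw,z^4,zx^3,x^2w^2$.

Complete the square in $y$. The coefficient of $x^2w^2$ is then nonzero, since a cone over an elliptic curve is not Du Val. After scaling $w$, the equation is
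\begin{equation}\label{eq:cover}
 y^2=zx^3+z^4+x^2w^2.
\end{equation}
The cover, the curve and the action are thus determined.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
By Proposition~\ref{prop:quoted}, $e(X)<3/35$ implies that $X$ is nonexceptional, and a nonexceptional $X$ has a boundary model. In cases (A) and (B), inequality \eqref{eq:main} holds strictly. In case (C) we have $d\ge1/3$, $a\ge\eps$ and $\beta\ge1/30$. So \eqref{eq:plt} gives $1/V\le3/\eps^2+30/\eps$, which is \eqref{eq:main}.

Suppose that equality holds. Then $d=1/3$, $a=\eps$ and $\beta=1/30$. The chosen curve is $C=(5,l)$ over a point $p$ of index six, with $q=1$, and both inequalities in \eqref{eq:local} are equalities. In particular $a(l-10)=1$.

We claim that $C$ is the only $h$-exceptional curve. Exceptional curves over another point would contribute positively to $DE$, by concavity, whereas $\delta=t$. Over $p$, the equality $\phi(C)=5\delta$ shows that $C$ is adjacent to $(0,6)$. Any other exceptional curve $C'=(k',l')$ therefore lies between $C$ and $(6,0)$. Since $\psi$ is convex and bends along $C'$, we get $1=\psi(C')<(k'+x_Cl')/6$. This says that $x_{C'}<x_C$, contrary to the choice of $C$.

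Put $N=l-10=1/\eps$. Since $(5,l)$ is primitive in $\Lambda$, we have $N\equiv1\pmod6$ and $5\nmid N$. Inequality \eqref{eq:neighbour} excludes $N=1$, so $N$ is admissible. A curve on $Z$ disjoint from $E$ would give a curve of anticanonical degree zero on $X$. Hence $E$ is ample, and Lemma~\ref{lem:unique} determines $(Z,E)$. The integer $N$ now determines $Y$, the divisor $L$, and its ample model $X$. Proposition~\ref{prop:XN} below shows that $X_N$ attains equality. So $X\simeq X_N$.
\end{proof}

\subsection{Limits below three quarters}
\begin{proposition}\label{prop:limits}
If $e(X_i)\to0$ and $V(X_i)/e(X_i)^2$ tends to a number $c<3/4$, then $c\in\{1/3,1/2,2/3\}$.
\end{proposition}
\begin{proof}
Let $X=X_i$ and $\eps=e(X)$ with $i$ large. Then $X$ is nonexceptional and has an $n$-complement $B$ with $n\le6$. A divisor $F$ with $A_X(F)=\eps<1/6$ is an lc place of $(X,B)$, since $A_{X,B}(F)\in\frac1n\Z$. Form a boundary model with this $F$. For large $i$, cases (A) and (B) contradict $c<3/4$. In case (C) we have $E=F$ and $a=\eps$, so \eqref{eq:plt} gives $0\le\eps^2/V-1/d\le30\eps$. The result follows because $d$ is a positive element of $\frac12\Z\cup\frac13\Z$.
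\end{proof}

\section{Large discrepancies}\label{sec:large}

For $\eps\le1/7$, Theorem~\ref{thm:main}(ii) follows from part (i). Two further estimates are needed for the remaining range.

\begin{lemma}\label{lem:big}
If $e(X)>1/2$, then $V\ge\frac5{27}e(X)^2$.
\end{lemma}
\begin{proof}
On the minimal resolution $X'$, write the pullback of $K_X$ as $K_{X'}+\Delta$, where $\Delta=\sum(1-\alpha_i)E_i$ and $E_i^2=-b_i$. Since $\lfloor2\Delta\rfloor=0$, Kawamata--Viehweg vanishing gives $h^0(-K_{X'})=K_{X'}^2+1$. Thus
\[
 V=K_{X'}^2+\sum(b_i-2)(1-\alpha_i),\qquad K_{X'}^2\ge-1.
\]
Adjunction gives $b_i\alpha_i=2-\sum(1-\alpha_j)$, summed over the neighbours of $E_i$. So $b_i\le3$, and an isolated $(-3)$-curve has $\alpha_i=2/3$. If a $(-3)$-curve has a neighbour $E_j$, then $3\alpha_i\le1+\alpha_j$ and $2\alpha_j\le1+\alpha_i$, whence $\alpha_i\le3/5$.

If all $(-3)$-curves are isolated, then $3V\in\Z$ and $V\ge1/3$. Otherwise $e(X)\le3/5$, and it suffices to show $V\ge1/15$. This is clear if $K_{X'}^2\ge0$. If $K_{X'}^2=-1$, then $V>0$ requires at least three $(-3)$-curves, so $V\ge-1+\frac25+\frac23=\frac1{15}$.
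\end{proof}

\begin{lemma}\label{lem:member}
Let $X$ be an $\eps$-lc weak del Pezzo surface with $1/3\le\eps\le1/2$ and $|-K_X|\ne\varnothing$. Then $V\ge(1+\eps)/30$.
\end{lemma}
\begin{proof}
We may assume that $X$ is Fano. Take $G\in|-K_X|$, and note that
\[
 \min\{\eps/6,\eps^2/2\}\ge1/18>(1+\eps)/30.
\]
If $(X,G)$ is lc, use $B=G$ and $n=1$. Then $S$ lies in the smooth locus of $Z$, and Proposition~\ref{prop:three} gives $V\ge\min\{\eps/6,\eps^2/2\}$.

Otherwise let $F$ compute the lc threshold of $G$. The number $A_X(F)-\ord_FG$ is a negative integer. Use Proposition~\ref{prop:quoted}(i) to form a boundary model with this $F$. If $S$ is reducible, Proposition~\ref{prop:three} gives the same bound as before. If $S=F$, then $P-F=L_Z-(a+1)F$ is $\Q$-linearly equivalent to an effective divisor. So we are in case (A), and $P^2\ge PF=\kappa$. Now \eqref{eq:volume} gives $V\ge(1+a)\kappa\ge(1+\eps)/30$.
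\end{proof}

We also use an elementary implication. For $r\in\{1,2\}$ and $m>r$,
\begin{equation}\label{eq:elementary}
 \eps\le\min\Bigl\{a,\frac12,\frac{1+ra}m\Bigr\}\quad\Longrightarrow\quad\frac{\eps^2}a\le\frac1{m-r}.
\end{equation}
This is clear if $(m-r)\eps\le1$. Otherwise $(r\eps-1)((m-r)\eps-1)\le0$, so $r(m-r)\eps^2\le m\eps-1\le ra$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
By part (i) and Lemma~\ref{lem:big}, we may assume $1/7<\eps=e(X)\le1/2$. Put $\lambda=\eps^2/V$. We prove that $\lambda<51/7$. Choose a boundary model. In case (B) we have $\lambda\le2$. In case (A) we have $\lambda\le6$ unless the type is $(2,3,5)$.

\smallskip\noindent\emph{Case \textup{(A)}, type $(2,3,5)$.}
Write $E^2=\nu/30$. By \eqref{eq:square}, $\nu$ is prime to $30$, and it is congruent modulo $3$ and $5$ to the parameters of the points of those indices. We have $t=(1+\nu a)/30\ge0$ and $a>1/7$, so $\nu\ge-1$. Since $\beta\ge1/20$, \eqref{eq:volume} gives
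\[
 V\ge P^2+a\Bigl(\frac1{30}+\frac{1+\nu a}{50+20\nu a}\Bigr).
\]

If $\nu\ge7$, the bracket is at least $\frac1{30}+\frac{1+7\eps}{50+140\eps}$. This concave function of $\eps$ is positive at $0$ and equals $17/240$ at $1/2$. So it is at least $17\eps/120$, and $\lambda\le120/17$.

If $\nu=1$, then \eqref{eq:neighbour} at the point of index five and \eqref{eq:elementary} give $\eps^2/a\le1/4$. Since $V\ge4a/75$, we get $\lambda\le75/16$.

If $\nu=-1$, then $a\le1$. The function $a(\frac1{30}+\frac{1-a}{50})$ increases on $[0,1]$, so
\[
 V\ge P^2+\eps\Bigl(\frac1{30}+\frac{1-\eps}{50}\Bigr).
\]
For $\eps\le1/3$ this gives $\lambda\le50/7$. Suppose that $\eps>1/3$. The divisor $-K_Z=P+E$ has degree zero on $E$, so it is nef, and its square is $P^2+1/30$. Since $D\ge0$ and $a\le1$, we have $A_Z\ge A_{Z,(1-a)E}\ge A_X$. Thus $Z$ is an $\eps$-lc weak del Pezzo surface. Its singular points on $E$ are Du Val, so $K_Z$ is Cartier near $E$ and trivial on $E\simeq\PP^1$. As $2P+E$ is nef and big, Kawamata--Viehweg vanishing gives $H^1(Z,-K_Z-E)=0$. Hence $|-K_Z|\ne\varnothing$. Lemma~\ref{lem:member} for $Z$ gives $P^2\ge\eps/30$. Therefore $V\ge23\eps/300$ and $\lambda\le150/23$.

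\smallskip\noindent\emph{Case \textup{(C)}.}
By \eqref{eq:volume} and \eqref{eq:plt},
\[
 \lambda\le\frac1d+\frac\eps\beta,\qquad
 \lambda\le\frac1{d\xi}\cdot\frac{\eps^2}a,\qquad
 a\Bigl(\frac1\xi-\frac d\beta\Bigr)\le1.
\]
If $\beta\ge1/6$, then $\lambda\le6$. Otherwise the chosen curve $C=(k,l)$ has $(m,k)=(4,3)$, $(6,4)$ or $(6,5)$.

In the first two cases $\beta=1/12$. The number $1/\xi$ is $l$ or $l/2$ respectively. It is an odd integer, because $(k,l)$ is primitive in $\Lambda$. The integer $12d$ is even. If $1/\xi\ge12d+3$, then $\eps\le a\le1/3$ and $\lambda\le3+4=7$. Otherwise $\lambda\le(12+1/d)\eps^2/a$, which is at most $7$ if $d\ge1/2$. If $d=1/3$, then $m=6$ and $q=1$. So \eqref{eq:neighbour} and \eqref{eq:elementary} give $\eps^2/a\le1/5$ and $\lambda\le3$.

Finally let $(m,k)=(6,5)$, and write $d=j/3$. Then
\[
 \lambda\le\frac{3l}j\cdot\frac{\eps^2}a,\qquad a(l-10j)\le1.
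\]
We have $l\equiv-q\pmod6$ and $5\nmid l$, and \eqref{eq:236} gives $l-10j\equiv-q'\pmod3$. So $l-10j$ is prime to $30$ and less than $7$. Hence $l\le10j+1$. Recall that $q=5$ implies $j\ge2$.

If $l>5q$, then $(1,q)$ lies between $(6,0)$ and $C$. Convexity gives $\eps\le\psi(1,q)\le(1+q/l)/6$. Thus
\[
 \lambda\le\frac{3l\eps}j\le\frac{l+q}{2j}\le5+\frac{1+q}{2j}\le\frac{13}2.
\]
Otherwise $q=5$ and $l\in\{1,7,13,19\}$. For $l\le7$ we get $\lambda\le21/4$. For $l=13,19$ put $r=2,1$ respectively, so that $(1,5)=\frac15(5,l)+\frac r5(0,6)$. Convexity gives $\eps\le(1+ra)/5$. Then \eqref{eq:elementary} gives $\lambda\le13/2$ and $\lambda\le57/8$ respectively.

Every bound obtained is less than $51/7$.
\end{proof}

\section{Exceptional surfaces}\label{sec:exc}

This section does not use boundary models. Let $X$ be an exceptional Fano surface, and let $n$ be the least positive integer with $H^0(-nK_X)\ne0$. Choose a nonzero section $s$ with divisor $G$, and put $B=G/n$. The pair $(X,B)$ is klt, and $U=X\setminus\Supp G$ is affine. We write $\ctop$ and $\corb$ for the topological and orbifold Euler numbers.

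\begin{lemma}\label{lem:open}
We have $V\ge e(X)/(42n(n-1))$ and $\corb(U)>0$.
\end{lemma}
\begin{proof}
Let $f:Y\to X$ be an isomorphism over $U$ and a log resolution near $G$. Let $D_Y=\sum D_i$ be the reduced preimage of $G$; it is connected. Put $a_i=A_X(D_i)$ and $c_i=A_{X,B}(D_i)>0$. Then
\[
 f^*B=\sum(a_i-c_i)D_i,\qquad K_Y+D_Y\sim_\Q\sum c_iD_i.
\]
The last divisor is big, and its MMP $h:Y\to Z$ contracts only components of $D_Y$. We obtain a dlt pair $(Z,D)$ with $Z\setminus D=U$, such that $H=h_*\sum c_iD_i\sim_\Q K_Z+D$ is nef and big. The logarithmic Bogomolov--Miyaoka--Yau inequality \cite{Langer} gives $0<H^2\le3\corb(U)$.

We have $h^*H\le\sum c_iD_i$, so $f_*h^*H\le G_{\mathrm{red}}-B\le(n-1)B$. Since $h^*H$ is nef, the negativity lemma gives $h^*H\le(n-1)f^*B$. For a component that survives on $Z$ this says $c_i\le(n-1)(a_i-c_i)$, that is, $a_i-c_i\ge a_i/n$. Hence
\[
 (n-1)V\ge f^*B\cdot h^*H\ge\frac{e(X)}n(K_Z+D)D.
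\]
Some component of $D$ has positive $(K_Z+D)$-degree, since $H^2>0$. By \eqref{eq:adj} and the Hurwitz bound for orbifold curves, that degree is at least $1/42$.
\end{proof}

\begin{lemma}\label{lem:22}
We have $n\le22$.
\end{lemma}
\begin{proof}
Let $\widetilde U\to U$ be the $\mu_n$-cover defined by the trivialization $s$ of $-nK_U$. It is irreducible, because $s$ is not a power of a section of lower degree. It is \'etale in codimension one and carries a nowhere vanishing two-form $\omega$ with $\omega^n=s^{-1}$. So $\widetilde U$ has Du Val singularities, and $\mu_n$ acts on $\omega$ by a faithful character $\zeta$. Let $\widehat\Sigma$ be an equivariant smooth compactification of the minimal resolution $\widehat U$, with SNC boundary $\widehat D$. This boundary is connected because $\widetilde U$ is affine.

Along any prime divisor over $\widehat\Sigma$, the number $1+\ord\omega$ is a ramification index times a log discrepancy of $(X,B)$. Hence $\omega$ is regular. An eigenform in $H^0(K_{\widehat\Sigma}+\widehat D)$ can be written $u\omega^{j+1}$, with $0\le j<n$ and $u\in H^0(U,-jK_U)$. It has at most a simple pole along every prime divisor. Above a component $C$ of $G$ of multiplicity $b$, this means
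\[
 1+\ord_Cu-(j+1)b/n\ge0.
\]
Thus $u\in H^0(X,-jK_X)$, and $j=0$ by minimality. So $h^0(K_{\widehat\Sigma})=h^0(K_{\widehat\Sigma}+\widehat D)=1$. Let $q$ now denote the irregularity of $\widehat\Sigma$. The residue sequence gives $p_a(\widehat D)\le q$, whence $b_1(\widehat D)\le2q$.

The group acts on the minimal model $\Sigma$ of $\widehat\Sigma$. We have $0\le\chi(\mathcal O_\Sigma)=2-q$, and Noether's formula gives $\ctop(\Sigma)\le24-12q$. The contracted curves lie in the zero divisor of $\omega$, so $\widehat U$ embeds in $\Sigma$. Its complement is a connected curve $\Gamma$ with $b_1(\Gamma)\le2q$. If $\Gamma$ has $c\ge1$ components, then
\[
 0<n\corb(U)\le\ctop(\widetilde U)\le\ctop(\widehat U)\le24-12q-(1+c-2q)\le23-c.
\]
In particular, $c\le22$ and $\ctop(\widetilde U)\le22$.

Suppose that $n>22$. For a variety with a $\mu_n$-action, let $\chi_\zeta$ be the multiplicity of $\zeta$ in $\sum(-1)^iH^i_c$. Consider the Du Val surface $\Sigma'=\widetilde U\cup\Gamma$. Its odd cohomology groups are rational representations of dimension $2q\le4<\varphi(n)$, so they do not contain $\zeta$. The class of $\omega$ lies in $H^2(\Sigma',\C)$. Hence $\chi_\zeta(\Sigma')\ge1$.

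Since $c<n$, the character $\zeta$ occurs in neither $H^0(\Gamma)$ nor $H^2(\Gamma)$. Thus $\chi_\zeta(\Gamma)\le0$. The finitely many points of $\widetilde U$ with nontrivial stabilizer contribute zero to $\chi_\zeta$. The free locus $\widetilde U^\circ$ therefore satisfies $\ctop(\widetilde U^\circ)/n=\chi_\zeta(\widetilde U^\circ)\ge1$. This gives $\ctop(\widetilde U)\ge n>22$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
The two lemmas give $V\ge e(X)/19404$. By Proposition~\ref{prop:quoted}(ii), this is at least $1/226380$. It is at least $e(X)^2/9702$ when $e(X)\le1/2$, and Lemma~\ref{lem:big} covers $e(X)>1/2$. The last assertion of the theorem follows from $3\cdot270^2+30\cdot270>226380$.
\end{proof}

\section{Examples and optimal constants}\label{sec:examples}

\subsection{Surfaces attaining the bound}
\begin{proposition}\label{prop:XN}
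For admissible $N$, the surface $X_N$ of \eqref{eq:XN} is a nonexceptional $1/N$-lc Fano surface with $V(X_N)=1/(3N(N+10))$. It attains equality in \eqref{eq:main} for $\eps=1/N$.
\end{proposition}
\begin{proof}
The four weights are pairwise coprime, and their sum exceeds the degree $4N+30$ by one. Put $b=(N+5)/3\ge4$. The three monomials on the right of the equation have linearly independent exponent vectors. So a singular point of the affine cone has $y=0$ and $xzt=0$. Differentiating with respect to $z$ shows that it lies on the $z$-axis or the $t$-axis. Hence $X_N$ is normal, $-K_{X_N}=\mathcal O(1)$, and
\[
 V(X_N)=\frac{4N+30}{6N(N+10)(2N+15)}=\frac1{3N(N+10)}.
\]

The singular points of $X_N$ are three coordinate points. The $z$-point is the quotient by $\mu_N$ of the $E_8$ singularity $y^2=x^3+t^5+x^2t^b$. The $t$-point is the quotient by $\mu_6$ of the $A_3$ singularity $y^2=x^2+z^4+zx^3$. The log discrepancies there are at least $1/N$ and $1/6$. The $x$-point has type $\frac1{N+10}(6,-5)$. Its toric divisors have log discrepancy $(i+j)/(N+10)$, where $5i+6j$ is a positive multiple of $N+10$. These numbers are at least $1/6$. Thus $X_N$ is $1/N$-lc.

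On the $E_8$ singularity, the divisor with weights $(10,6,15)$ on $(x,t,y)$ has log discrepancy one, and $t$ has order six along it. So $(X_N,\frac16\{t=0\})$ is not klt, and $X_N$ is nonexceptional.
\end{proof}

The right side of \eqref{eq:main} increases strictly with $\eps$, so $e(X_N)=1/N$. These surfaces realize the limit $1/3$ in Theorem~\ref{thm:spectrum}.

\subsection{The other isolated limits}
Let $Z$ be one of the following quotients of surfaces in $\PP(1,1,1,2)$:
\begin{itemize}
\item the quotient of \eqref{eq:cover} by $(x,z,w,y)\mapsto(\omega x,z,\omega^2w,y)$, where $\omega=e^{2\pi i/3}$;
\item the quotient of $y^2=xz(x^2+z^2)+w^2(x^2-z^2)$ by $(x,z,w,y)\mapsto(-x,z,iw,iy)$.
\end{itemize}
Both branch quartics are reduced and are not unions of four concurrent lines. So both covers are Du Val del Pezzo surfaces of degree two. The actions are free outside a finite set, which meets the elliptic curve $w=0$. Let $E$ be the image of that curve. Then $(Z,E)$ is plt, $12(K_Z+E)\sim0$, and $d=E^2$ is $2/3$ or $1/2$ respectively.

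Choose a singular point on $E$, of index $m$. Let $Y\to Z$ extract $C=(1,l)$ with $l$ large, and put $a=(m-1)/(l-md)$. On $Y$ we have $EC=1$, $E^2=d-l/m$ and $C^2=-m/l$. Hence
\[
 L=-(K_Y+(1-a)E)\sim_\Q aE+(1-1/m)C
\]
satisfies $LE=0$ and $LC=amd/l>0$. So $L$ is nef and big. Its ample model is a Fano surface $X$ crepant to the klt pair $(Y,(1-a)E)$. Every divisor other than $E$ has $A_X\ge A_{Z,E}\ge1/12$. Thus $e(X)=a$ for large $l$, and
\[
 \frac{V(X)}{e(X)^2}=\frac{d(l-md)}l\longrightarrow d.
\]

\subsection{The interval of limits}
Take a smooth del Pezzo surface of degree $d\in\{1,9\}$ with an irreducible nodal anticanonical curve $E$. Let $p\ge q\ge2$ be coprime integers with $p\ge(d-1)q$. Let $Y$ be the blowup of the node with weights $(p,q)$ on its two branches, and let $C$ be the exceptional curve. Put
\[
 \delta=(p+q)^2-dpq\ge q(p+q),\qquad a=(p+q)/\delta\le1/q.
\]
On $Y$ we have $C^2=-1/(pq)$, $CE=(p+q)/(pq)$ and $E^2=-\delta/(pq)$. The divisor $L=C+aE\sim_\Q-(K_Y+(1-a)E)$ has $LE=0$ and $LC=d/\delta$. As before, its ample model is a Fano surface $X$, now of volume $d/\delta$.

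A divisor with $A_X<1$ is an lc place of the original anticanonical pair. So it is $E$ or a monomial divisor $(i,j)$ over the node, with $i,j\ge1$. On these divisors $A_X$ is the piecewise linear function with values $a,1,a$ at $(1,0),(p,q),(0,1)$. It is convex because $LC>0$. Hence it is at least $aj+(1-aq)i/p\ge a$. Thus $e(X)=a$, and
\[
 \frac{V(X)}{e(X)^2}=d\Bigl(1-\frac{dpq}{(p+q)^2}\Bigr).
\]
Letting $q\to\infty$ and choosing the limit of $p/q$, we obtain all of $[3/4,1]$ for $d=1$ and all of $[1,9]$ for $d=9$.

Finally, for $p\ge q\ge2$, consider the toric Fano surface with rays $\pm(p,1)$ and $\pm(-1,q)$. Its volume is $8/(pq+1)$, and its log discrepancy function is
\[
 (i,j)\longmapsto\frac{|qi+j|+|pj-i|}{pq+1}.
\]
The numerator is at least $(q-1)(|i|+|j|)$ and equals $q+1$ at $(1,0)$. So $e\to0$ and $V/e^2\sim8p/q$ as $q\to\infty$. This realizes $[8,\infty]$. Together with Proposition~\ref{prop:limits}, these examples prove Theorem~\ref{thm:spectrum}.

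\end{document}
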